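# On the Exact Expressive Power of Regular Expressions with Backreferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *rewb* is a regular expression with backreferences. Nogami and Terauchi proved that rewbs describe only indexed languages. They later lowered this bound to the EDT0L languages, which are the languages of unary parallel multiple context-free grammars (PMCFGs). Both inclusions are proper. We replace them by an equality. After extending Chomsky's notion of self-embedding to PMCFGs, we prove that a language is described by a rewb if and only if it has a non-self-embedding PMCFG, and that this grammar can be chosen unary. The condition is decidable, and both translations are effective. We also prove that the non-self-embedding grammars form the largest class of PMCFGs that generates only rewb languages and is closed under a simple marking operation. Finally, the EDT0L languages are exactly certain regular quotients of rewb languages, so no class closed under left quotients by regular languages gives a better bound than EDT0L.

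## 1 Introduction

A backreference lets a regular expression name a substring that it has matched and require the same substring again later. Following [11], we call such an expression a *rewb*.

**Example 1.** The rewb $(_1a^*)_1\,b\,\backslash1$ describes $\{a^nba^n\mid n\ge0\}$, whereas no rewb describes $\{a^nb^n\mid n\ge0\}$ [2]. The two languages have almost the same context-free grammar. Only in the first, however, is the second half a repetition of text already written.

Nogami and Terauchi [11] showed that every rewb describes an indexed language. In [12] they improved this to EDT0L, or equivalently to the languages of unary PMCFGs. To our knowledge, this is the best known bound by a grammar class. It contains both languages of Example 1, so it does not explain what separates them.

For regular expressions, the corresponding question was answered by Chomsky [6]. A language is regular if and only if it has a context-free grammar with no *self-embedding* derivation $A\Rightarrow^+\alpha A\beta$, where $\alpha,\beta\ne\varepsilon$. Such a loop produces material at two places in step.

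We prove that this theorem lifts to grammars that can copy, with rewbs in place of regular expressions. The idea is to count only the leftmost occurrence of each piece of material, because the later occurrences can be supplied by backreferences. Our contributions are as follows.

- **(a)** Every rewb has an equivalent non-self-embedding unary PMCFG. (Section 4, Theorem 9)
- **(b)** Every non-self-embedding PMCFG, unary or not, has an equivalent rewb. With (a), this characterizes the rewb languages exactly. (Section 5, Theorem 13 and Corollary 14)
- **(c)** A PMCFG is non-self-embedding if and only if all its decorations generate rewb languages. This property is decidable, while it is undecidable whether the grammar itself generates a rewb language. (Lemma 8; Section 6, Theorems 17 and 18)
- **(d)** Every class that contains the rewb languages and is closed under left quotients by regular languages contains EDT0L. (Section 7, Theorem 19)

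Section 2 reviews earlier work and Section 3 gives the definitions. Sections 4–7 establish the results above, and Section 8 concludes. The proofs of four auxiliary lemmas are in the appendices.

## 2 Related Work

We begin with rewbs. Berglund and van der Merwe [2] compare the variants of their syntax and semantics. We use the variant of [7, 11, 12, 15], in which labels may repeat and an unbound reference denotes $\varepsilon$. Schmid [15] characterized its languages by memory automata and by regular sets of ref-words, both of which have capture and reference as primitives. Earlier upper bounds include the context-sensitive languages [2, 5] and Petersen's simulation by one-way multihead automata with sensing heads [13]. These also contain $\{a^nb^n\}$. Grätz [8] recently translated rewbs into synchronized regular expressions.

The closest work is [12], which turns an NFA for the ref-words of a rewb into a unary PMCFG. Section 4 starts from the same idea. The grammars of [12] append each letter separately to the output and to every open memory, which makes them self-embedding in general. We therefore need different rules.

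We turn to grammars and proof methods. PMCFGs are due to Seki et al. [16], and Nishida and Seki [10] identified the unary ones with EDT0L systems. Replacing repeated subtrees by pointers to their first occurrences is Rytter's way of passing from a grammar for a single string to a Lempel–Ziv factorization [14]. We must do this for all derivations of a grammar at once, with finite control and boundedly many pointers. Describing shared subterms in monadic second-order logic is familiar from [3]. Lemma 11 uses the composition method [9], and is similar in spirit to Bojańczyk's characterization of order-preserving transductions [4].

## 3 Preliminaries

Write $[k]=\{1,\dots,k\}$. The *$k$-rewbs* over $\Sigma$ are given by
$$\alpha::=a\mid\varepsilon\mid\backslash i\mid\alpha\alpha\mid\alpha+\alpha\mid\alpha^*\mid(_i\alpha)_i\qquad(a\in\Sigma,\ i\in[k]),$$
where the body of $(_i\alpha)_i$ contains no capture or reference with label $i$. Reading $(_i$, $)_i$ and $\backslash i$ as letters $[_i$, $]_i$ and $i$ turns $\alpha$ into a regular expression. Its language is denoted by $\mathcal R(\alpha)$.

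A string over this extended alphabet is *well formed* if, for each $i$, its projection onto $\{[_i,\,]_i,\,i\}$ lies in $(i+[_i\,]_i)^*$. Brackets with different labels may overlap. Such a string is executed from left to right, starting with all memories empty and closed:

- a letter of $\Sigma$ is output;
- $[_i$ empties and opens memory $i$, and $]_i$ closes it;
- $i$ outputs the content of memory $i$.

Whatever is output is also appended to every open memory. Let $\mathcal D(r)$ be the output of $r$, and let $L(\alpha)=\mathcal D(\mathcal R(\alpha))$. The sets $L(\alpha)$ and $\emptyset$ are the *rewb languages*.

**Theorem 2** (Schmid [15]; see also [7]). *If $R$ is a regular set of well-formed strings, then $\mathcal D(R)$ is effectively a rewb language.*

Next we recall grammars. In a *PMCFG*, each nonterminal has a dimension and derives tuples of strings of that dimension. The start symbol $S$ has dimension 1. A rule has the form
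$$A(e_1,\dots,e_d)\leftarrow B_1(\vec x_1),\dots,B_r(\vec x_r),$$
where the $\vec x_p$ are tuples of pairwise distinct variables and each $e_i$ is a word over these variables and $\Sigma$. A variable may occur any number of times in $e_1\cdots e_d$. The grammar is *unary* if always $r\le1$. It is an *MCFG* if no variable occurs twice in $e_1\cdots e_d$. Unary PMCFGs generate exactly the EDT0L languages [10].

A *derivation tree* is a tree of matching rules with a rule for $S$ at the root. A *cell* is a pair $(v,i)$ of a node $v$ and a component $i$ of its nonterminal. Its *value* is obtained from $e_i$ by substituting the values of the cells of the children of $v$. The value of the root cell is the *yield*, and $L(G)$ is the set of yields. A *context* is a tree of rules with one hole, and juxtaposition denotes filling the hole.

**Definition 3.** A *seam* of a rule is a gap between two consecutive symbols in one of its words $e_i$. A seam of a derivation tree $t$ is a node together with a seam of its rule, and we say that the node *carries* it.

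Evaluate $t$ with each seam written into its gap as a letter of its own. The result is the *marked yield*. A seam is *live* if it occurs in the marked yield. The *reading order* lists the live seams by their leftmost occurrences.

A *cut* is an initial segment of the reading order. Its members are *past*, and the other live seams are *future*. A set of nodes is *split* if it carries both a past and a future seam.

**Definition 4.** A PMCFG is *self-embedding* if there are contexts $K,C$ and a tree $t_0$ such that, for every $n\ge1$, $KC^nt_0$ is a derivation tree with a cut that splits each of the $n$ copies of $C$.

**Example 5.**

1. For a reduced context-free grammar, this is Chomsky's notion. If $C$ has seams on both sides of its hole, a cut at the hole splits every copy. Otherwise a cut splits at most one copy.
2. The rules $S(xy)\leftarrow A(x,y)$, $A(xa,yb)\leftarrow A(x,y)$ and $A(\varepsilon,\varepsilon)$ are self-embedding, as a cut between $x$ and $y$ shows.
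3. The rules $S(xx)\leftarrow S(x)$ and $S(a)$ generate $\{a^{2^n}\}$ and are not self-embedding. A seam may occur all over the marked yield, but the reading order simply runs from the leaf to the root.

We shall use a quantitative form of the condition.

**Definition 6.** A *separator* of a cut of $t$ is a set $D$ of nodes such that no connected component of $t-D$ is split. A grammar has *width at most $W$* if every cut of every derivation tree has a separator of size at most $W$.

A *colored derivation tree* is one whose seams are labeled past, future or not live according to some cut. A *pump* is a triple $(K,C,t_0)$ with labeled seams such that $C$ is split and $KC^nt_0$ is a colored derivation tree for every $n\ge0$.

The *unfolding* $U(t)$ is the following ordered tree. Its root is labeled by the root cell. A vertex labeled $(v,i)$ has one child for each symbol of $e_i$. A terminal gives a leaf, and a variable gives a vertex labeled by the cell that it denotes. The seams of $e_i$ are written between these children. Reading the terminals and seams of $U(t)$ from left to right gives the marked yield.

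We use two standard facts about monadic second-order logic (MSO).

- **(M1)** The MSO-definable sets of finite ranked trees are effectively those accepted by tree automata [17].
- **(M2)** Suppose that a structure is assembled from disjoint pieces by adding edges between distinguished elements. Replace some pieces by others with the same MSO theory of quantifier rank $q$. This preserves every formula of rank at most $q$ whose free variables are assigned outside the replaced pieces. There are finitely many such theories, with a computable bound on their number [9].

The next two lemmas are proved in Appendix A.

**Lemma 7.** *Fix a PMCFG. Every first-order property of the vertices and seam occurrences of $U(t)$, stated in terms of ancestry, left-to-right order and labels, is effectively expressible in MSO over $t$. In particular, liveness and the reading order are MSO-definable.*

**Lemma 8.** *For a PMCFG $G$, the following are equivalent: (a) $G$ is self-embedding; (b) $G$ has unbounded width; (c) $G$ has a pump. These conditions are decidable, and if they fail, a bound on the width can be computed.*

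## 4 Every rewb has a non-self-embedding unary grammar

The grammar must not build a captured string twice, once for the output and once for the memory. We therefore keep the output in segments, one for each open capture. When a capture closes, its segment is appended to the enclosing segment and is also retained as the content of the memory. The two copies then share their seams.

**Theorem 9.** *For every $k$-rewb $\alpha$, one can construct a unary PMCFG for $L(\alpha)$ of dimension at most $k+1$ and width at most $k+1$. In particular, this grammar is not self-embedding.*

*Proof.* Take an NFA for $\mathcal R(\alpha)$ without $\varepsilon$-moves. Besides $S$, the nonterminals are the pairs $(q,\gamma)$. Here $q$ is a state, and $\gamma=0\,i_1\cdots i_h$ is a repetition-free list of the open captures, preceded by $0$. Their components are $x_0,\dots,x_k$.

Let $l$ be the last entry of $\gamma$. A transition from $q$ to $q'$ gives a rule with $(q,\gamma)$ on the right and $(q',\gamma')$ on the left, as follows. Components that are not mentioned are passed on unchanged.

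| Symbol read | Condition | Update | $\gamma'$ |
|---|---|---|---|
| $a\in\Sigma$ | none | $x_l:=x_la$ | $\gamma$ |
| $i$ | $i\notin\gamma$ | $x_l:=x_lx_i$ | $\gamma$ |
| $[_i$ | $i\notin\gamma$ | $x_i:=\varepsilon$ | $\gamma i$ |
| $]_i$ | $\gamma=\delta ji$ | $x_j:=x_jx_i$ | $\delta j$ |

For the initial state $q_0$, the nonterminal $(q_0,0)$ derives $(\varepsilon,\dots,\varepsilon)$. For each final state $q$, add $S(x_0)\leftarrow(q,0)(x_0,\dots,x_k)$.

Strings in $\mathcal R(\alpha)$ are well formed and properly nested, so derivation trees correspond to accepting runs. By induction along a run:

- $x_0x_{i_1}\cdots x_{i_h}$ is the output so far;
- $x_{i_p}\cdots x_{i_h}$ is the content of the open memory $i_p$;
- $x_i$ is the content of memory $i$ when that memory is closed.

Hence the grammar generates $L(\alpha)$.

To bound the width, fix a run on $c_1\cdots c_n$. Its derivation tree is a path $0,1,\dots,n+1$ from the leaf to the root. Node $j\in[n]$ carries one seam, unless $c_j$ is an opening bracket, in which case it carries none. Give this seam the *time* $j$, except that the seam of a closing bracket gets the position of the matching opening bracket.

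We claim that the reading order is the order of times. After $c_j$, form the string
$$Y_j=x_0\,\tau_1\,x_{i_1}\cdots\tau_h\,x_{i_h},$$
where the components are evaluated with seams, and $\tau_p$ is the seam of the bracket that will close $i_p$.

If $c_j$ is a closing bracket, then $Y_j=Y_{j-1}$. Otherwise $Y_j$ is $Y_{j-1}$ followed by the seam of time $j$, and then by a terminal, by nothing, or by a closed component $x_i$. A closed component is empty or is already a factor of $Y_{j-1}$, so it contributes no new seam. Since $Y_n$ is the marked yield, the claim follows.

Thus a cut consists of the seams of time at most $m$, for some $0\le m\le n$. Nodes up to $m$ carry only past seams. Later nodes carry only future seams, except for the at most $k$ nodes that close the captures open after $c_m$. These nodes and node $m$ form a separator. Lemma 8 gives the last assertion. ∎

## 5 Every non-self-embedding grammar generates a rewb language

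We traverse the unfolding from left to right. On meeting a cell for the first time, we expand it. On meeting it again, we copy its value from the text already written. Three things need proof: that boundedly many positions of the text have to be remembered, that the traversal can be driven by a finite automaton, and that remembered positions can be replaced by captures.

We start with the last point. A *program* with $M$ markers is a string of instructions of three kinds:

- $a\in\Sigma$ appends $a$ to the output;
- $m_i$, for $i\in[M]$, moves marker $i$ to the current end of the output;
- $\langle i,j\rangle$, for $i\ne j$, appends the text between markers $i$ and $j$.

A program is *legal* if every $\langle i,j\rangle$ is preceded by both $m_i$ and $m_j$, with the last such $m_i$ before the last such $m_j$. For example, $m_1\,a\,(m_2\langle1,2\rangle)^n$ is legal and outputs $a^{2^n}$. Here one starting point serves unboundedly many end points, which a single capture cannot imitate.

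**Lemma 10.** *The outputs of a regular set of legal programs effectively form a rewb language.* (See Appendix B.)

Finite control will come from the following lemma.

**Lemma 11.** *Let $T$ be an MSO-definable set of finite ranked trees, and let $I$ and $\Gamma$ be finite sets. Suppose that MSO formulas define, in each $t\in T$, a set of* items *$(v,\iota)$ with $v$ a node and $\iota\in I$, a linear order on the items, and a letter of $\Gamma$ for each item. Let $\mathrm{word}(t)$ list these letters in order.*

*Suppose that, for every $t\in T$ and every initial segment $P$ of its items, one can delete at most $W$ nodes so that no remaining component carries both an item in $P$ and an item outside $P$. Then $\{\mathrm{word}(t)\mid t\in T\}$ is effectively regular.* (See Appendix C.)

Now fix a PMCFG $G$ of width at most $W$, with dimensions at most $d$ and at most $s$ seams per rule. Let $t$ be a derivation tree.

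A *visit* of a cell is a vertex of $U(t)$ labeled by that cell. All visits of a cell have identical subtrees, and none is an ancestor of another. Call the leftmost visit *first* and the others *repeated*. The parent of a first visit is again a first visit, since otherwise an earlier copy of the parent would contain an earlier visit.

Delete everything below the repeated visits. In the pruned tree each live seam occurs exactly once, at its leftmost occurrence. Leaves and seams therefore alternate as
$$\ell_0\,\sigma_1\,\ell_1\cdots\sigma_N\,\ell_N,$$
where $\sigma_1,\dots,\sigma_N$ is the reading order. Each leaf is a terminal, a first visit of a cell with $e_i=\varepsilon$, or a repeated visit. Let $\sigma_0$ be an additional symbol that is carried by the root and precedes $\ell_0$.

If the first visit of a cell $c$ spans the leaves $\ell_a,\dots,\ell_{b-1}$, put $\lambda(c)=a$ and $\rho(c)=b$. If $\ell_j$ is a repeated visit of $c$, then $\lambda(c)<\rho(c)\le j$, and we say that $\lambda(c)$ and $\rho(c)$ are *used at $j$*.

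A *naming* $\nu:\{0,\dots,N\}\to[M]$ is *valid* if, whenever $a$ is used at $j$, no $a'$ with $a<a'\le j$ has $\nu(a')=\nu(a)$.

**Lemma 12.** *For $M=3W(s+2d)+2$, every derivation tree has a valid naming.*

*Proof.* For $a\in[N]$, let $T_a$ consist of the node carrying $\sigma_a$ and the nodes of all visited cells $c$ with $a\in\{\lambda(c),\rho(c)\}$. We record three properties.

(i) *Each node lies in at most $s+2d$ of the sets $T_a$.* This is immediate from the definition.

(ii) *$T_a$ is connected in $t$.* Suppose that $\lambda(c)=a$. Since $a\ge1$, the first visit of $c$ has a parent, which is the first visit of some cell $c'$. The node of $c'$ is the parent of the node of $c$. If the visit of $c$ is the leftmost child, then $\lambda(c')=a$. Otherwise $\sigma_a$ is a seam of $c'$. Repeating this step connects the node of $c$ to the node of $\sigma_a$ within $T_a$. The case $\rho(c)=a$ is symmetric, using $a\le N$.

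(iii) *If $a\ge1$ is used at $j$, then $T_a\cup T_j$ is connected.* Let $\ell_j$ be a repeated visit of $c$, and let its parent be the first visit of $c'$. Either $\sigma_j$ is a seam of $c'$, or $\lambda(c')=j$. So the node of $c'$ lies in $T_j$. It is adjacent to the node of $c$, which lies in $T_a$.

Let $J_a$ be the interval from $a$ to the last index at which $a$ is used, with $J_a=\{a\}$ if $a$ is never used. Fix $j$. We count the indices $a$ with $j\in J_a$.

Take a separator $D$ of the cut $\{\sigma_1,\dots,\sigma_{j-1}\}$ with $|D|\le W$, and let
$$Z=\{b\in[N]\mid T_b\cap D\ne\emptyset\}.$$
By (i), $|Z|\le W(s+2d)$.

Suppose that $j\in J_a$ and $a\notin\{0,j\}$. Then $1\le a<j$, and $a$ is used at some $j'\ge j$. By (iii), $T_a\cup T_{j'}$ is connected. It carries the past seam $\sigma_a$ and the future seam $\sigma_{j'}$, so it meets $D$. Hence $a\in Z$ or $j'\in Z$. At most two indices are used at any one $j'$, so there are at most $3|Z|$ such $a$.

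Thus every $j$ lies in at most $M$ intervals. Naming the indices greedily in increasing order gives distinct names to intersecting intervals, and such a naming is valid. ∎

**Theorem 13.** *For every non-self-embedding PMCFG $G$, the language $L(G)$ is effectively a rewb language.*

*Proof.* Compute a width bound $W$ by Lemma 8, and take $M$ as in Lemma 12. To a derivation tree with a valid naming $\nu$, associate the program
$$m_{\nu(0)}\,o_0\;m_{\nu(1)}\,o_1\cdots m_{\nu(N)}\,o_N.$$
Here $o_j$ is $\ell_j$ if $\ell_j$ is a terminal, and is empty if $\ell_j$ is a first visit. If $\ell_j$ is a repeated visit of $c$, then $o_j=\langle\nu(\lambda(c)),\nu(\rho(c))\rangle$.

Consider this last case. By validity, the two markers are distinct, and they were last moved just before $o_{\lambda(c)}$ and $o_{\rho(c)}$, respectively. So the instruction is legal. By induction on $j$, the text between the two markers is that of $\ell_{\lambda(c)},\dots,\ell_{\rho(c)-1}$, which is the value of $c$. Hence the program outputs the yield of the tree. By Lemma 12, the outputs of all these programs form exactly $L(G)$.

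Store each name $\nu(j)$ in the label of the node carrying $\sigma_j$. By Lemma 7, the validly named trees form an MSO-definable set. Take $\sigma_0,\dots,\sigma_N$ as the items, and regard the block $m_{\nu(j)}o_j$ as the letter of $\sigma_j$. The items, their order and their letters are MSO-definable, again by Lemma 7.

Adding the root to a separator accounts for $\sigma_0$, so Lemma 11 applies with the bound $W+1$. The set of block sequences is therefore regular, and so is its homomorphic image, the set of programs. Lemma 10 completes the proof. ∎

Theorems 9 and 13 give the main result.

**Corollary 14.** *For a language $L$, the following are effectively equivalent.*

1. *$L$ is a rewb language.*
2. *$L$ is generated by a non-self-embedding unary PMCFG.*
3. *$L$ is generated by a non-self-embedding PMCFG.*

In an MCFG there are no repeated visits, so erasing the marker instructions from the programs above leaves $L(G)$ itself. Together with right-linear grammars for the converse, this extends Chomsky's theorem to MCFGs.

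**Corollary 15.** *A language is regular if and only if it is generated by a non-self-embedding MCFG.*

## 6 The condition cannot be weakened

As in Chomsky's theorem, a self-embedding grammar may happen to generate a language of the smaller class. The usual grammar for $\{a^nba^n\}$ is an example. We show that inserting markers into such a grammar always takes it outside the class. The tool is the following lemma.

**Lemma 16.** *Let $L$ be a rewb language over a disjoint union $P\uplus F$, and let $\pi$ erase the letters of $P$. For $u\in P^*$, put*
$$E(u)=\{\pi(z)\mid uz\in L,\ z\text{ begins with a letter of }F\}.$$
*Then there are only finitely many distinct sets $E(u)$.*

*Proof.* Let $L=L(\alpha)$, and take an NFA for $\mathcal R(\alpha)$. A string of $\mathcal R(\alpha)$ with output $uz$ as above factors as $rr'$, where $r$ has no letter of $F$ and $r'$ begins with one. Then $r$ outputs $u$ and $r'$ outputs $z$.

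After $r$, every memory holds a word of $P^*$. So $\pi(z)$ depends only on $r'$ and on the set $O$ of memories open after $r$.

For a state $q$, let $E_{q,O}$ be the set of values $\pi(z)$ obtained in this way from the strings $r'$ that begin in $F$ and lead from $q$ to acceptance. Then $E(u)$ is the union of the sets $E_{q,O}$ over all pairs $(q,O)$ reached by some $F$-free string with output $u$. There are finitely many such unions. ∎

Call $G'$ a *decoration* of $G$ if there is a map from the nonterminals of $G'$ to those of $G$ with two properties. First, it preserves dimensions and the start symbol. Second, it turns each rule of $G'$ into a rule of $G$ with at most one terminal, possibly a new one, inserted in each seam. Thus a decoration may select derivations by finite-state means and insert markers, but it keeps the way in which components are combined.

**Theorem 17.** *A PMCFG is non-self-embedding if and only if all its decorations generate rewb languages. The non-self-embedding grammars form the largest class of PMCFGs that is closed under decoration and generates only rewb languages.*

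*Proof.* Let $G$ have width at most $W$, and let $G'$ be a decoration. A derivation tree $t'$ of $G'$ projects to a derivation tree $t$ of $G$ on the same nodes. The marked yield of $t'$ arises from that of $t$ by replacing each seam $\sigma$, at all its occurrences, by a fixed block. This block is a single seam or has the form $\sigma'a\sigma''$, with all its seams carried by the node of $\sigma$.

A cut of $t'$ therefore agrees with a cut of $t$, except that it may divide one block. Adding the node of that block to a separator shows that $G'$ has width at most $W+1$. So $G'$ is non-self-embedding, and Theorem 13 applies to it.

Conversely, let $G$ be self-embedding, and take a pump $(K,C,t_0)$ by Lemma 8. Give each node of $K$, $C$ and $t_0$ its own rule and its own nonterminal, except that the roots of $C$ and $t_0$ share one nonterminal, which also fills both holes. Insert a new letter $p$ in every past seam and a new letter $f$ in every future seam. The result is a decoration whose derivation trees are exactly the trees $KC^nt_0$.

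For $n\ge1$, write the yield of $KC^nt_0$ as $u_nz_n$, where $z_n$ begins at the first $f$. Every past seam occurs before the first future seam does, and every copy of $C$ is split. Hence $|u_n|\ge n$, and $z_n$ contains at least $n$ letters $f$.

Take $F=\{f\}$. Each set $E(u_n)$ is finite, because $u_j=u_n$ forces $j\le|u_n|$. It also contains a word of length at least $n$. So infinitely many of these sets are distinct, and by Lemma 16 the decoration does not generate a rewb language.

The second assertion follows from the two parts of the proof. ∎

Corollary 14 asks for the existence of a suitable grammar. This cannot be replaced by a decidable test on an arbitrary grammar for the language.

**Theorem 18.** *It is undecidable whether a given unary PMCFG generates a rewb language, even for linear context-free grammars.*

*Proof.* Universality of linear context-free grammars is undecidable [1]. Let $H$ be such a grammar over an alphabet $\Delta$ disjoint from $\{a,b,\#\}$. The language
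$$L=\{a^nb^n\mid n\ge0\}\,\#\,\Delta^*\ \cup\ a^*b^*\,\#\,L(H)$$
is effectively linear. If $L(H)=\Delta^*$, then $L$ is regular. Otherwise choose $w\in\Delta^*\setminus L(H)$ and take $P=\{a\}$. Then $b^m\#w\in E(a^n)$ if and only if $m=n$, so $L$ is not a rewb language by Lemma 16. ∎

## 7 Every EDT0L language is a quotient of a rewb language

A rewb can store only text that it has written. We show that this is its only difference from an EDT0L system. If its intermediate results may be written first and discarded afterwards, it can simulate any such system.

**Theorem 19.** *Let $\#\notin\Sigma$. A language $L\subseteq\Sigma^*$ is EDT0L if and only if*
$$L=\{w\mid u\#w\in L'\text{ for some }u\in\Sigma^*\}$$
*for some rewb language $L'\subseteq\Sigma^*\#\Sigma^*$. Consequently, every class that contains the rewb languages and is closed under left quotients by regular languages contains EDT0L.*

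*Proof.* Let a unary PMCFG generate $L$. Its derivation trees, read from the leaf to the root, form a regular set of rule sequences. Use two memories $(i,0)$ and $(i,1)$ for each component $i$.

Translate the $h$-th rule of a sequence, with words $e_1,\dots,e_d$ and with $p=h\bmod2$, into
$$[_{(1,p)}\,\bar e_1\,]_{(1,p)}\cdots[_{(d,p)}\,\bar e_d\,]_{(d,p)}.$$
Here $\bar e_i$ is $e_i$ with each variable $x_j$ replaced by the reference $(j,1-p)$. After this block, memory $(i,p)$ holds the value of component $i$. After the last block, append $\#$ and the reference $(1,p)$. This gives a regular set of well-formed strings, and Theorem 2 supplies $L'$.

Conversely, take a unary PMCFG for $L'$ by Theorem 9. Record in each nonterminal which components contain $\#$. For each such component $y$, add a component $y'$ for its suffix after the last $\#$.

If a rule builds a component as $y_1\cdots y_m$, and $y_h$ is the last symbol whose value contains $\#$, then this suffix is $y_h'y_{h+1}\cdots y_m$, with $\#'=\varepsilon$. A new start rule returns the suffix component of the old start symbol. The resulting unary PMCFG generates $L$. ∎

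## 8 Conclusions

We have shown that the rewb languages are exactly the languages of non-self-embedding PMCFGs (Corollary 14). This sharpens the inclusions of [11, 12] to an equality and gives the following picture.

| | Non-self-embedding | Unary | Unrestricted |
|---|---|---|---|
| Without copying | regular | unary MCFL | MCFL |
| With copying | **rewb** | EDT0L | PMCFL |

The condition is decidable (Lemma 8) and is the weakest sufficient condition preserved by decoration (Theorem 17). No decidable condition can recognize all the grammars whose languages are rewb languages (Theorem 18). Among classes closed under left quotients by regular languages, the EDT0L bound of [12] cannot be lowered (Theorem 19).

We have not determined the complexity of deciding self-embedding, and we make no claim that the number of memories in Theorem 13 is optimal. It would be interesting to know the precise trade-off between the dimension and width of a grammar and the number of labels of an equivalent rewb.

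## A Proofs for Section 3

*Proof of Lemma 7.* A vertex or seam occurrence of $U(t)$ is specified by a downward path from the root of $t$, together with a choice in the rule at each node of the path. At each node but the last, the choice is an occurrence of a variable. At the last node, it is a component, an occurrence of a terminal, or a seam.

Only finitely many choices are possible at a node, so the specification is coded by a fixed number of sets of nodes. It is correct if the first choice belongs to the root cell and each later choice belongs to the cell denoted by the preceding variable. This condition is local.

The label is determined by the last node and its choice. Ancestry and left-to-right order are determined at the first node where two specifications differ. All of this is expressible in MSO, so quantifiers over $U(t)$ can be replaced by set quantifiers over $t$. ∎

*Proof of Lemma 8.* (c) implies (a) by definition. For (a)⇒(b), the $n$ split copies of $C$ are connected and pairwise disjoint, so a separator contains a node of each.

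We prove (b)⇒(c). By Lemma 7 and (M1), a deterministic bottom-up tree automaton accepts the colored derivation trees. Let it have $q$ states, and let $r$ bound the number of children of a node.

Write $t_v$ for the subtree at $v$. Define the *depth* of a subtree of a colored derivation tree as the largest $n$ for which it has nodes $v_1,\dots,v_n$, each a proper descendant of the preceding one, such that the sets
$$t_{v_1}\setminus t_{v_2},\quad\dots,\quad t_{v_{n-1}}\setminus t_{v_n},\quad t_{v_n}$$
are all split.

We claim that a subtree $t$ of depth at most $n$ has a separator of size at most $g(n)$, where $g(0)=0$ and $g(n)=1+r\,g(n-1)$. At depth $0$, the subtree is not split, and the empty set suffices.

At depth $n\ge1$, choose a lowest node $v$ such that $t_v$ has depth $n$. The set $t\setminus t_v$ is not split, since otherwise the root of $t$ could be prefixed to a witnessing sequence in $t_v$. The subtrees at the children of $v$ have depth at most $n-1$. Their separators, together with $v$, form a separator of $t$. This proves the claim.

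Hence, if the width is not at most $g(q)$, some colored derivation tree has depth greater than $q$. Two nodes of a witnessing sequence then receive the same state. The context between them is split and can be repeated any number of times, which gives a pump.

This argument also shows that a pump exists if and only if some state occurring in an accepting run has a split context leading from that state to itself. That is a reachability question in the automaton extended by two flags, one for each kind of seam, so it is decidable. If there is no such state, the width is at most $g(q)$. ∎

## B Proof of Lemma 10

We translate programs into well-formed strings. For each ordered pair $c=(i,j)$ of distinct markers, use four memories $X_c^0,X_c^1,Z_c^0,Z_c^1$ and a parity bit $p_c$.

Call an occurrence of $m_j$ *useful for $c$* if it is followed by $\langle i,j\rangle$ before any further $m_i$ or $m_j$. By legality, a useful occurrence is preceded by some $m_i$.

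Terminals are left unchanged. Every other instruction is replaced by the following actions, taken over all pairs in a fixed order. We omit the subscript $c$.

1. At $m_i$: close the open $Z$-memory, if there is one. Then write $[_{X^0}\,]_{X^0}\,[_{Z^1}$ and set $p=0$.
2. At an $m_j$ that is useful for $c$: write $]_{Z^{1-p}}\,[_{Z^p}$ and then flip $p$.
3. At $\langle i,j\rangle$: write $[_{X^p}\;X^{1-p}\;Z^p\;]_{X^p}$.

At the end, close all open memories.

A finite transducer can guess and verify usefulness, so the translations of a regular set form a regular set. After the first $m_i$, the only memory of $c$ that stays open between instructions is $Z^{1-p}$. The translations are therefore well formed.

It remains to check that the output is preserved. Fix $c$. Let $e_0$ be the output position of the latest $m_i$, and let $e_1,\dots,e_r$ be the positions of the occurrences of $m_j$ since then that are useful for $c$. Thus $p=r\bmod2$. Write $w[e,e']$ for the text between two positions.

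We maintain the following invariant by induction along the program. The memory $Z^{1-p}$ has been open since $e_r$, and if $r\ge1$, then
$$Z^p=w[e_{r-1},e_r]\qquad\text{and}\qquad X^{1-p}=w[e_0,e_{r-1}].$$

The assertions about the $Z$-memories follow directly from actions 1 and 2. For $r=1$, the assertion about $X^{1-p}$ follows from action 1.

For $r\ge2$, the $(r-1)$-st useful occurrence was followed by $\langle i,j\rangle$ before the $r$-th. By the invariant at that time, action 3 stored
$$w[e_0,e_{r-2}]\,w[e_{r-2},e_{r-1}]=w[e_0,e_{r-1}]$$
in the memory now called $X^{1-p}$. Since the $r$-th useful occurrence, only $X^p$ has been written among the two $X$-memories. This proves the invariant.

At an instruction $\langle i,j\rangle$, the latest $m_j$ comes after the latest $m_i$ and is useful for $c$. So $r\ge1$, and markers $i$ and $j$ stand at $e_0$ and $e_r$. Action 3 outputs $w[e_0,e_r]$, as required. Theorem 2 now gives the lemma. ∎

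## C Proof of Lemma 11

Let $L=\{\mathrm{word}(t)\mid t\in T\}$. A *presentation* of a pair of words $(u,v)$ consists of a tree $t\in T$, an initial segment $P$ of its items, and a set $D$ of at most $W$ nodes as in the hypothesis, such that $P$ spells $u$ and the remaining items spell $v$. Every pair with $uv\in L$ has a presentation.

Enrich the label of each node to record its items, their letters, and which of them belong to $P$. An MSO sentence $\psi$ states that the underlying tree is in $T$, that the recorded items and letters are correct, and that $P$ is an initial segment. Let $q$ bound the quantifier ranks of $\psi$ and of the formulas defining the order.

Call the components of $t-D$ *pieces*. There are at most $1+rW$ of them, where $r$ is the maximal arity. A piece is *right* if it carries an item outside $P$, and *left* otherwise. Right pieces carry no item of $P$.

The *type* of a presentation records:

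- the enriched labels of the nodes of $D$;
- how these nodes and the pieces are attached to one another;
- for each piece, its side and its rank-$q$ theory, with its root and attachment points distinguished.

The number of types has a computable bound $B$.

Suppose that $(u,v)$ and $(u',v')$ have presentations of the same type, with trees $t$ and $t'$. Identify their sets $D$. Form $t''$ from $D$, the left pieces of $t$, and the right pieces of $t'$. By (M2), $t''$ satisfies $\psi$. Hence its underlying tree is in $T$, and its items marked as belonging to $P$ precede all its other items.

The marked items of $t''$ lie in $D$ and in the left pieces. They are therefore exactly the marked items of $t$, with the same letters. The tree $t''$ is obtained from $t$ by replacing only right pieces, so by (M2) these items also have the same order as in $t$. They spell $u$.

Symmetrically, the unmarked items of $t''$ are those of $t'$, in the same order, and they spell $v'$. Thus $uv'\in L$.

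For a type $\theta$, let $V_\theta$ be the set of second components of the pairs that have a presentation of type $\theta$. We have shown that the residual $u^{-1}L$ is the union of the sets $V_\theta$ over the types $\theta$ of presentations of pairs with first component $u$. So $L$ has at most $2^B$ residuals and is regular.

Finally, for a given word $w$, the statement "$t\in T$ and $\mathrm{word}(t)=w$" is expressible in MSO. Membership in $L$ is therefore decidable by (M1). Any deterministic automaton with at most $2^B$ states that agrees with $L$ on all words of length at most $2^{B+1}$ accepts $L$, and one can be found by exhaustive search. ∎
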